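# Lower-overhead Magic State Circuits from Four-$T$ Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fazio, Webster and Cai have compiled the standard $|CCZ\rangle$, $|CS\rangle$ and $|T\rangle$ protocols into short circuits of transversal CNOTs. We improve all three. The $|CCZ\rangle$ factory drops from seven rounds to four on the same twelve patches, the $|CS\rangle$ circuit from four qubits and twelve inputs to three and eight, and the $|T\rangle$ circuit from CNOT depth eleven to ten. Our main tool is a block of four $T$ states whose errors can be steered by a change of basis. It also lowers the best known input counts at higher distance: from 48 to 40 for $|CCZ\rangle$ at distance four, from 48 to 36 for $|T\rangle$ at distance four, and from 35 to 27 for $|CS\rangle$ at distance three. All circuits and error coefficients are derived analytically.

## I. Introduction

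A large fault-tolerant computation consumes magic states in great numbers, so their cost sets much of the size and running time of the machine. Noisy $|T\rangle$ states are turned into better ones by distillation [1, 2], or directly into $|CS\rangle$ and $|CCZ\rangle$ states by synthillation [3–5]. A circuit has *distance* $d$ if it turns an input error rate $p$ into an output error rate $O(p^d)$. Its cost has two parts: the noisy inputs, and the Clifford circuit that processes them.

Fazio, Webster and Cai [6] reduced the second part for hardware with transversal CNOTs. They write a protocol as a list of commuting phase rotations and compile it into alternating layers of $T$ gates and CNOTs. Their $|CCZ\rangle$ factory occupies 12 surface code patches for 7 rounds, including injection and corrections. Their $|CS\rangle$ circuit uses 12 inputs on 4 qubits, and their 15-to-1 circuit has CNOT depth 11 on 5 qubits. Sun and Cai [7] run the same $|CCZ\rangle$ circuit on 8 folded patches, where $S$ is transversal. The factory of Zhou et al. [8] spends four CNOT layers before it teleports its $T$ gates.

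The first part has also been studied closely. Protocols made of phase rotations correspond to generalised triorthogonal codes [9]. Following Refs. [10, 11], Wills, Jain and Singh [12] classified these codes at distance three or more through length 54. Balada Gaggioli and Mareček [13] then considered arbitrary stabiliser protocols and found the minimum input counts at distance two. Their best upper bounds beyond that include 48 inputs for $|CCZ\rangle$ at distance four, 48 for $|T\rangle$ at distance four and 35 for $|CS\rangle$ at distance three. They list these among the main open gaps.

In this work we lower both parts of the cost. We improve each circuit of Ref. [6], and we reduce the three bounds just quoted to 40, 36 and 27. The new circuits always accept fault-free inputs. The higher-distance ones interleave rotations with non-diagonal Clifford operations, which places them outside the classification.

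Several ingredients are known. The four-$T$ block is due to Selinger [14], and its use as a Toffoli gate with a measured auxiliary qubit is due to Jones [3] (see also Ref. [15]). The bias of its errors underlies the constructions of Eastin [4] and Jones [3, 16]. Our outer codes over $\mathbb F_4$ and $\mathbb F_8$ are those of Gong, Pattison, Rall and Wills [17]. Ref. [13] also feeds four-$T$ and eight-$T$ blocks into outer codes, but counts every error of a four-$T$ block as first order. The new step behind the 40-input circuit is to choose the basis of each block so that one existing check flags all of its first-order errors.

We begin in Sec. II with the four-round $|CCZ\rangle$ factory. Section III gives the general compilation method and applies it to the distance-four $|CCZ\rangle$ circuit. Section IV treats $|CS\rangle$ and $|T\rangle$. Resources are compared in Sec. V, and Sec. VI discusses what remains open.

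## II. Motivating example: fault-tolerant CCZ in four rounds

Throughout, Clifford operations are ideal and each input $|T\rangle$ independently suffers a $Z$ error with probability $p$. We set $\omega=e^{i\pi/4}$ and drop normalisations and global phases. Bits are added modulo 2, except in exponents of $\omega$ and $i$. There, and in identities stated over the integers, $[q]\in\{0,1\}$ denotes reduction modulo 2.

For bits $a,b,c$, checking $c=0$ and $c=1$ gives the integer identity

$$-c+[c+a]+[c+b]-[c+a+b]=2ab-4abc. \tag{1}$$

Four $T^{\pm1}$ gates therefore produce the phase $i^{ab}(-1)^{abc}$, which is the gate CC($iZ$) [14].

The factory of Ref. [6] injects half of its inputs midway through the circuit. We instead treat all eight inputs as data from the start, and collect the corrections into one final round. Prepare patches 1–4 in $|T^\dagger\rangle|T\rangle|T\rangle|T^\dagger\rangle$, where $|T^\dagger\rangle\propto X|T\rangle$, and prepare patches 5–8 in the same way. Prepare patches 9 and 10 in $|S\rangle=S|+\rangle$, and patches 11 and 12 in $|+\rangle$. Below, $j\to k$ is a CNOT with control $j$. As in Ref. [6], Pauli gates are frame updates.

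| Round | CNOTs | Measurements afterwards |
|---|---|---|
| 1 | 1→2, 3→4, 5→6, 7→8, 11→9 | none |
| 2 | 1→3, 2→4, 5→7, 6→8, 12→9 | $Z$ on 4 and 8, giving $m,m'$ |
| 3 | 2→6, 3→7, 5→1; 11→10 if $m=m'$ | $Z$ on 6 and 7, giving $s,t$ |
| 4 | 5→11; 2→12 if $t=1$; 3→9 if $s=1$; 1→10 if $m=1$ | $Z$ on 9–12, $X$ on 5 |

After round 2 we apply $X^m$ to patches 1–3 and $X^{m'}$ to patches 5–7. If $m>m'$ we exchange the names of the two blocks, so that $m\le m'$ from then on.

**Proposition 1 (four-round factory).** *Up to known Pauli gates, this circuit leaves $|CCZ\rangle$ on patches 1–3 and $|+\rangle$ on patch 5. Post-selecting on patch 5 gives output error $28p^2+O(p^3)$.*

**Proof:** Let $e_1,\dots,e_4$ be the initial basis values of patches 1–4, with amplitude $\omega^{-e_1+e_2+e_3-e_4}$. Round 2 measures $m=e_1+e_2+e_3+e_4$. Let $c,a,b$ be the contents of patches 1, 2, 3 after the $X^m$ gates. Then

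$$(e_1,e_2,e_3,e_4)=(c+m,\ c+a,\ c+b,\ c+a+b).$$

By Eq. (1) the amplitude is $i^{ab+mc}(-1)^{abc}$. The second block gives the same expression with primes.

Round 3 fixes $a'=a+s$ and $b'=b+t$, and puts $h=c+c'$ on patch 1. Set $u=ta+sb+st$ and $\delta=(1+s)(1+t)$. Over the integers $ab+a'b'=[u]+2\delta ab$. Also $i^{[u]}(-1)^{uc'}=i^{[c'+u]-c'}$. The joint amplitude is therefore

$$(-1)^{ab(h+\delta)}\; i^{[c'+u]}\; i^{m[c'+h]+(m'-1)c'}. \tag{2}$$

The first factor is $|CCZ\rangle$ up to $X^\delta$. The second is $S^{\pm1}$ on the parity $c'+ta+sb$. Since $m\le m'$, the third is trivial when $m\ne m'$, and is $S^{\pm1}$ on $c'+mh$ when $m=m'$.

Before round 4, patches 9–12 have amplitude $i^{[r_9+r_{11}+r_{12}]}$ in terms of their basis values $r_j$. There is a further factor $i^{[r_{10}+r_{11}]}$ if $m=m'$, and patch 10 is unentangled otherwise. Round 4 and the $Z$ measurements set $(r_9,r_{10},r_{11},r_{12})=(sb,\,mh,\,c',\,ta)$ up to known constants. This applies $S^{\pm1}$ to exactly the parities found above, so each unwanted factor becomes a known Pauli gate.

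A faulty input $j$ multiplies the amplitude by $(-1)^{e_j}$, which affects no $Z$ measurement. Up to constants, the eight $e_j$ are the parities $c'+v$ with $v\in\mathrm{span}(a,b,h)$. An odd number of faults is thus detected on patch 5, and each of the 28 pairs gives an orthogonal output. ∎

The patch count and the error suppression are those of Ref. [6], with four rounds in place of seven and two $|S\rangle$ states in place of four. Appendix A gives three variants.

## III. An Algorithm for Raising the Distance

The four-$T$ block can also save inputs. In this section we convert any CCZ-to-CCZ protocol of odd distance into a $T$-to-CCZ circuit of larger distance, at a cost of under $4.5$ inputs per CCZ gate. We first fix notation, then find the exact noise of two gadgets, then give the algorithm, and finish with the 40-input example.

### A. Notation for Parities and Labels

A **parity** $u$ is a sum of bits of a register, and $Z(u)$ multiplies each basis state by $(-1)^u$. For parities $a,b,c$ and an integer $\epsilon$, define the diagonal gate

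$$G_\epsilon(a,b,c)=i^{\epsilon[a][b]}(-1)^{abc}.$$

Thus $G_0$ is CCZ, $G_1$ is CC($iZ$), and $G_1(a,b,0)$ is CS.

Our circuits prepare a register of **output** and **check** qubits in $|+\rangle$. They apply diagonal gates whose product acts only on the outputs, and accept if every check is still $|+\rangle$. An **output parity** is one that involves no check qubit.

Suppose the noise is equivalent to an independent error $Z(u_j)$ of probability $p$ for each input $j$. We call $u_j$ the **label** of that input. For example, a $T^{\pm1}$ gate on the parity $u$ has label $u$. A set of faults is accepted when its labels sum to an output parity. It is **harmful** when that output parity is nonzero, and the output is then orthogonal to the target. If the smallest harmful sets have size $d$ and there are $A$ of them, the output error is $Ap^d+O(p^{d+1})$.

### B. Two Gadgets and Their Noise

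Take one auxiliary qubit $g$ in $|+\rangle$, and write $|\xi\rangle_X=Z^\xi|+\rangle$. Let $V=G_1(a,b,g)$, implemented through Eq. (1) with four inputs. It multiplies by $i^{[a][b]}$ and sends $|\xi\rangle_X$ to $|\xi+ab\rangle_X$. Let $M_\epsilon$ be the Clifford gate that multiplies by $i^{\epsilon\xi}(-1)^{\xi c}$.

- The **plain gadget** uses four inputs. Apply $V$ and then $M_{\epsilon-1}$. Measure $g$ in the $Z$ basis, and on outcome 1 apply the Clifford gate $(-1)^{ab}$.
- The **checked gadget** uses eight inputs. Apply $V$, $M_\epsilon$ and $V^\dagger$ in turn, and accept if $g$ is found in $|+\rangle$.

For $\epsilon=0$ the plain gadget is that of Jones [3].

**Lemma 2 (labels of the gadgets).** *Both gadgets implement $G_\epsilon(a,b,c)$. Let $u$ run over $0,a,b,a+b$. The noise of the plain gadget is exactly that of the four labels $c+u$. The noise of the checked gadget is exactly that of the eight labels $w+u$ and $w+c+u$, where $w$ is a check belonging to that gadget alone.*

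**Proof:** A fault in $V$ or $V^\dagger$ is an operator $Z(g+u)$. It flips $\xi$ and multiplies by $(-1)^u$. Let $\sigma$ be the sum of $u$ over all faults.

In the plain gadget, outcome $n$ has probability $1/2$ and contributes $(-1)^{n\xi}$. The correction removes this up to a sign. With an even number of faults $\xi=ab$, and the net gate is $G_\epsilon Z(\sigma)$. With an odd number $\xi=ab+1$, and the net gate is

$$G_\epsilon\,Z(c+\sigma)\,(-1)^{(1-\epsilon)ab}.$$

Each of the four values of $\sigma$ arises from one single fault and from one triple. So $\sigma$ is uniform given that the number of faults is odd. Averaging over $Z(\sigma)$ removes all coherence between different values of $(a,b)$, after which $(-1)^{ab}$ has no effect. We may drop that factor, and what remains is the noise of the labels $c+u$.

In the checked gadget, $V^\dagger$ cancels the phase of $V$, and $\xi$ ends as the parity of the total number of faults. If both halves contain an even number, the net gate is $G_\epsilon Z(\sigma)$. If both contain an odd number, it is $G_\epsilon Z(c+\sigma)(-1)^{\epsilon ab}$, and the last factor averages away as before. All other cases are rejected. This is the noise of the eight stated labels. ∎

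In a checked gadget, each of the seven nonzero combinations of $a,b,c$ arises from four pairs of faults. When $c=0$, each of $a$, $b$ and $a+b$ arises from eight pairs.

### C. Choosing the Basis of Each Gadget

A CCZ gate has seven possible $Z$ errors, and Lemma 2 shows that only four occur at first order in the plain gadget. We may choose which four. If $(a,b,c)$ and $(a',b',c')$ are bases of the same space of parities, then $abc+a'b'c'$ has degree at most two. The two CCZ gates therefore differ by a diagonal Clifford gate.

Consider a protocol of the form in Sec. III A whose non-Clifford gates are $n$ CCZ gates. Let $U_j$ be the three-dimensional space of parities on which gate $j$ acts. We say it has **block distance** at least $d$ if no nonzero output parity lies in the sum of fewer than $d$ of the $U_j$.

> **Algorithm 1: Gadget assignment**
>
> **Input:** A protocol with spaces $U_1,\dots,U_n$.
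>
> **Output:** A circuit for the same state that consumes $|T\rangle$ states.
>
> **Method:**
> 1. For each subset of the check qubits, let $\Phi(u)$ be the number of them that occur in $u$, modulo 2.
> 2. Choose the $\Phi$ that vanishes on the fewest spaces $U_j$.
> 3. If $\Phi$ vanishes on $U_j$, implement gate $j$ with a checked gadget.
> 4. Otherwise choose a basis of $U_j$ with $\Phi(a)=\Phi(b)=0$ and $\Phi(c)=1$. Implement gate $j$ with the plain gadget $G_0(a,b,c)$ and a diagonal Clifford gate.

**Theorem 3 (raising an odd distance).** *Suppose the block distance is at least $d$, where $d\ge3$ is odd. Then Algorithm 1 returns a circuit of distance at least $d+1$. It uses one extra qubit and at most $4n+4(\lceil n/8\rceil-1)$ inputs.*

**Proof:** No $U_j$ contains a nonzero output parity, so the check parts of its elements form a three-dimensional space. Exactly one eighth of all choices of $\Phi$ therefore vanish on $U_j$. The mean number of checked gadgets over all choices is $n/8$. The choice $\Phi=0$ gives $n$, so the best choice gives strictly fewer than $n/8$. This proves the input count. All gadgets can share one auxiliary qubit.

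A harmful set meets at least $d$ gadgets. Suppose it has exactly $d$ faults, one in each. None is in a checked gadget, where it would be detected. Every label of a plain gadget has $\Phi=1$, so the sum of the $d$ labels has $\Phi=1$. But $\Phi$ vanishes on output parities, which is a contradiction. ∎

Ref. [17] gives protocols of this form with block distance three that turn 9 CCZ states into one, and 24 into four. Theorem 3 converts them into distance-four circuits with at most 40 and 104 inputs. The second costs at most 26 inputs per output, against 32 for the 64-to-2 protocols of Refs. [9, 17]. We now derive the first in full.

### D. Distance-four CCZ Example

Let $\mathbb F_8=\mathbb F_2[\alpha]/(\alpha^3+\alpha+1)$. Three qubits hold an element $x=x_0+x_1\alpha+x_2\alpha^2$. Write $C(x)=x_0x_1x_2$, and let $N(x)$ be 0 if $x=0$ and 1 otherwise. Since $N(x)=1+(x_0+1)(x_1+1)(x_2+1)$, the state with amplitude $(-1)^{N(x)}$ is $X^{\otimes3}|CCZ\rangle$.

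We use the 9-to-1 protocol in the form of the identity

$$\sum_{\lambda\in\mathbb F_8}C(x+\lambda y+\lambda^2z)=N(y)+N(z)\pmod 2. \tag{3}$$

To prove it, note that $\lambda\mapsto\lambda y+\lambda^2z$ is additive. If exactly one of $y,z$ is nonzero, this map is a bijection and the sum is 1. Otherwise it has a nontrivial kernel, so every term occurs an even number of times.

The circuit acts on three registers $x,y,z$, prepared in $|+\rangle^{\otimes 9}$, and one auxiliary qubit.

1. Apply $(-1)^{N(y)}$ with a checked gadget conjugated by $X$ gates. This takes 8 inputs.
2. For each $\lambda\in\mathbb F_8$, put $q=x+\lambda y+\lambda^2z$ and apply the plain gadget $G_0(q_1,q_2,q_0)$. This takes 32 inputs.
3. Accept if all six qubits of $x$ and $y$ are found in $|+\rangle$, and apply $X^{\otimes3}$ to $z$.

**Theorem 4 (40-input CCZ circuit).** *This ten-qubit circuit prepares $|CCZ\rangle$ on $z$ with output error $1568p^4+O(p^5)$.*

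**Proof:** By Eq. (3) the total phase is $(-1)^{N(z)}$, so the fault-free circuit is correct.

Write $(\tau,\mu,\nu)$ for the parity $\mathrm{Tr}(\tau x+\mu y+\nu z)$, where $\mathrm{Tr}$ is the trace to $\mathbb F_2$. The labels of a plain gadget are the four parities of $q$ that contain $q_0$. These are the ones that equal 1 at $q=1$, namely $\mathrm{Tr}(\tau q)$ with $\mathrm{Tr}\,\tau=1$. Substituting $\mu=\tau\lambda$ sorts the 40 labels into five groups of eight, each indexed by $\mu\in\mathbb F_8$:

$$w+(0,\mu,0),\qquad\text{and}\qquad(\tau,\ \mu,\ \mu^2/\tau)\ \text{ for each }\tau\text{ with }\mathrm{Tr}\,\tau=1. \tag{4}$$

In each group $\nu=\kappa\mu^2$, where $\kappa$ is $0$ or $1/\tau$. The five values of $\kappa$ are distinct.

The four values of $\tau$ form an affine plane that avoids zero. Their only linear relation over $\mathbb F_2$ is that all four sum to zero. An accepted set thus has an even number of faults in the first group, and numbers of equal parity in the other four. It must also have $\sum\mu=0$, which two faults in one group cannot satisfy. Hence no nonempty set of at most three faults is accepted.

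Accepted sets of four faults are of three kinds.

- *Four in one group.* Then $\sum\nu=\kappa(\sum\mu)^2=0$, and the set is harmless.
- *Two in each of two groups.* Both pairs have the same difference $\Delta\ne0$ in $\mu$, and $\sum\nu=(\kappa+\kappa')\Delta^2\neq0$. There are $\binom52\cdot7\cdot4\cdot4=1120$ such sets.
- *One in each of the last four groups.* There are $8^3$ solutions of $\sum\mu_\tau=0$. Since $\sum\nu=(\sum\mu_\tau/\sqrt\tau)^2$, exactly $8^2$ of them are harmless. This leaves 448.

In total there are $1120+448=1568$ harmful sets. ∎

Appendix B gives the error rate to all orders. No generalised triorthogonal code prepares $|CCZ\rangle$ at distance four from fewer than 48 inputs [12, 13]. The saving is therefore out of reach of any method that only reschedules a list of phase rotations.

## IV. More magic state circuits

### A. Fault-tolerant CS gate

**Theorem 5 (CS circuits).** *The state $|CS\rangle$ can be prepared*

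1. *from 8 inputs on three qubits, with error $24p^2+O(p^3)$;*
2. *from 27 inputs on five qubits, with error $72p^3+O(p^4)$;*
3. *from 32 inputs on five qubits, with error $1152p^4+O(p^5)$.*

*No circuit of noisy $T$ gates and stabiliser operations on two qubits prepares it at distance two.*

**Proof:** For the first circuit, apply the checked gadget $G_1(a,b,0)$ to $|{+}{+}\rangle$. Each of its three errors arises from eight pairs.

For the other two we use the 4-to-1 protocol of Ref. [17]. Let the output $x$ and the check $y$ be two-qubit registers holding elements of $\mathbb F_4$, and let $N$ again indicate a nonzero element. The integer $N(x)+\sum_{\lambda\in\mathbb F_4}N(y+\lambda x)$ equals $4N(y)$ if $x=0$, and equals 4 otherwise. Hence

$$\prod_{\lambda\in\mathbb F_4}i^{-N(y+\lambda x)}=i^{N(x)}. \tag{5}$$

Over the integers $N(x)=x_0+x_1-x_0x_1$, so each gate in Eq. (5) is CS up to diagonal Clifford gates. The possible errors of gate $\lambda$ are the parities $\mathrm{Tr}(\tau y+\tau\lambda x)$ with $\tau\ne0$. An error on one gate alone is detected. Errors on two gates are harmful exactly when they have the same $\tau$.

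If all four gates are checked gadgets, the smallest harmful sets have four faults. There are $\binom42\cdot3\cdot8^2=1152$ of them.

Alternatively, implement the gate $\lambda=0$ with three $T^\dagger$ gates, using $i^{N(y)}=\omega^{y_0+y_1+[y_0+y_1]}$. Their labels give each $\tau$ once. A smallest harmful set now consists of one of these faults and a pair in one of the three gadgets. There are $3\cdot3\cdot8=72$ such sets.

For the last claim, fix an accepted fault-free branch of a two-qubit circuit. The operations after its last $T$ gate either are proportional to a Clifford unitary or have their image in a Pauli eigenspace. The state $|CS\rangle$ is an eigenstate of no nontrivial Pauli operator, so the first case holds. A fault in the last $T$ gate is then accepted on this branch and changes the output. ∎

Eight inputs were already known to be necessary and sufficient at distance two [13]. That construction measures one qubit of a distilled $|CCZ\rangle$ [18] and so needs four qubits. The first circuit attains the minimum input count and the minimum qubit count together. The 32-input count follows from concatenating two known protocols, although it is already below the distance-three bound of 35 listed in Ref. [13].

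### B. T gate distillation circuits

We first shorten the 15-to-1 circuit within the format of Ref. [6]. This format has five qubits and three full layers of $T^{\pm1}$ gates, each followed by a CNOT block. The table shows the parity held by each qubit in terms of the bits at the middle $T$ layer. For example, 134 means $e_1+e_3+e_4$.

| Layer | CNOTs | Parities afterwards | Then |
|---|---|---|---|
| 0 | none | 134, 234, 235, 245, 125 | $T$ on all |
| 1 | 1→2, 3→4 | 134, 12, 235, 34, 125 | |
| 2 | 4→1, 5→3 | 1, 12, 13, 34, 125 | |
| 3 | 2→5, 1→3 | 1, 12, 3, 34, 5 | |
| 4 | 1→2, 3→4 | 1, 2, 3, 4, 5 | $T$ on all |
| 5 | 1→3, 5→4 | 1, 2, 13, 45, 5 | |
| 6 | 3→2, 4→1 | 145, 123, 13, 45, 5 | |
| 7 | 3→5 | 145, 123, 13, 45, 135 | |
| 8 | 1→3, 2→4 | 145, 123, 345, 12345, 135 | $T$ on all |
| 9 | 2→1 | 2345, 123, 345, 12345, 135 | |
| 10 | 5→1 | 124, 123, 345, 12345, 135 | check qubits 2–5 |

**Proposition 6 (optimal 15-to-1 depth).** *Acting on $|+\rangle^{\otimes5}$, this circuit performs 15-to-1 distillation with CNOT depth 10. No circuit for that protocol in this format has smaller depth.*

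**Proof:** The labels are all 16 parities of odd weight except 124, which are the labels of the 15-to-1 protocol [1]. On any basis state, the number of odd-weight parities equal to 1 is 0, 8 or 16. The 15 gates therefore multiply to $T^\dagger$ on 124, which ends on qubit 1.

For the lower bound, note that the 15 labels and the output parity form an affine hyperplane. In the basis given by any one $T$ layer, this is the set of odd-weight parities. Its other 11 points thus have weight at least three. In a CNOT block of depth at most three, a qubit that is a target in neither the second nor the third layer ends with weight at most two. Those two layers have at most four targets, so such a qubit exists. Both blocks between $T$ layers therefore have depth at least four. The last block must produce the output parity, so it has depth at least two. ∎

The same five qubits support distance four. Let $x$ be the output and let $y,v,e,e',e''$ be checks. Consider the three stages

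$$\begin{aligned}
B_1&=\omega^{[x+y+e]-e}\;G_1(x+y,\,e,\,0),\\
B_2&=\omega^{[x+v+e']-[x+v+e'+y]}\;G_{-1}(y,\,e',\,x+v),\\
B_3&=G_{-1}(y,\,v,\,e'')\;G_0(y,\,v,\,x+e'').
\end{aligned}$$

We implement the powers of $\omega$ with four bare $T^{\pm1}$ gates, and each of the four $G$ gates with a checked gadget. The first two stages are forms of the ten-input circuits of Refs. [19, 20]. Their nesting follows the doubling construction [21], and we recycle check qubits as in Refs. [11, 22, 23].

**Theorem 7 (36-input T circuit).** *These stages prepare $|T\rangle$ from 36 inputs on five qubits, with output error $245p^4+O(p^5)$.*

**Proof:** Put $P(q)=\omega^{[q]-[q+y]}$. Equation (1) gives $P(q)=P(q+b)\,G_{-1}(y,b,q)$ for any parities $q$ and $b$. Together with the integer identity $[q+e]-e=[q]-2[q]e$, this shows that

$$B_1=\omega^{[x+y]},\qquad B_2=P(x+v),\qquad B_3=G_{-1}(y,v,x)=P(x)/P(x+v).$$

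The product is $\omega^x$, as required. Each stage is independent of its own check $e$, $e'$ or $e''$. One qubit, tested after every stage, therefore serves for all three. With $x$, $y$, $v$ and the auxiliary qubit, this makes five.

No single fault passes the checks of its own stage. Lemma 2 gives the errors that do pass.

| Stage | Possible errors | Nonzero errors from two faults (number of pairs) |
|---|---|---|
| $B_1$ | $\mathrm{span}(x+y)$ | $x+y$ (9) |
| $B_2$ | $\mathrm{span}(y,\,x+v)$ | $y$ (5), $x+v$ (4), $x+v+y$ (4) |
| $B_3$ | $\mathrm{span}(y,v,x)$ | $y$ (8), $v$ (8), $v+y$ (8) |

The counts 9 and 5 each include the pair of bare gates in that stage.

A harmful set has total error $x$. Only $B_3$ can produce this alone. It needs errors $e''+u$ and $x+e''+u$ in its two gadgets, for some $u\in\mathrm{span}(y,v)$. This takes at least four faults, and can be done with four in $4\cdot4\cdot4=64$ ways.

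Every other harmful set meets at least two stages, so it also has at least four faults. The sets with exactly four number $9\cdot5$ for stages 1 and 2, $9\cdot8$ for stages 1 and 3, and $2\cdot4\cdot8$ for stages 2 and 3. The total is $64+45+72+64=245$. ∎

## V. Resource Analysis

We first compare with the circuits of Ref. [6]. Patch counts include injection and corrections. Qubit counts treat $T$ as a gate, as the circuit diagrams of Ref. [6] do.

| Circuit | Ref. [6] | This work |
|---|---|---|
| CCZ, distance 2 | 12 patches, 7 rounds | 12 patches, **4 rounds** |
| CS, distance 2 | 4 qubits, 12 inputs | **3 qubits, 8 inputs** |
| $T$, distance 3 | 5 qubits, $T$-depth 3, CNOT depth 11 | 5 qubits, $T$-depth 3, **CNOT depth 10** |

The circuit stage of the CCZ factory shrinks from 84 to 48 patch-rounds, with no new type of operation. The saving is smaller once input preparation is included. At surface code distance 25, Ref. [6] allows 25 code cycles for preparation and one per round, giving $12\times32=384$ patch-cycles. The same accounting gives 348 for Proposition 1 and 300 for the ten-patch variant of Appendix A.

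These figures omit decoding delays. Our circuit waits for measurement results twice and that of Ref. [6] waits once, although a thirteenth patch removes this difference (Appendix A). The three-qubit CS circuit applies its $T$ gates in sequence, so it trades $T$-depth for qubits and inputs.

Next we compare input counts with the best upper bounds over all stabiliser protocols, as tabulated in Ref. [13].

| Output | Distance | Previous inputs | Inputs here | Qubits | Leading error |
|---|---|---|---|---|---|
| CCZ | 4 | 48 [11, 13] | **40** | 10 | $1568p^4$ |
| $T$ | 4 | 48 [12] | **36** | 5 | $245p^4$ |
| CS | 3 | 35 [10, 12] | **27** | 5 | $72p^3$ |
| CS | 4 | not listed | **32** | 5 | $1152p^4$ |

A circuit here with $n$ inputs accepts with probability at least $(1-p)^n$. At $p=10^{-4}$ the 40-input circuit has error about $1.6\times10^{-13}$, a level that the eight-input factory reaches only near $p=10^{-7}$. Its coefficient lies between the values 864 [13] and 2816 [11] of the known 48-input factories.

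The higher-distance circuits use logical $H$ and $S$ gates, and we have not optimised their depth. As a rough guide for the 40-input circuit, visit $\lambda$ in Gray code order and update $x$ in place. The steps $1$, $\alpha$ and $\alpha^2$ occur four times, twice and once, and take at most 2, 4 and 5 CNOT layers. Each plain gadget has at most six two-qubit gates. Preparing $y$ with the depth-five circuit of Ref. [6] then gives two-qubit depth at most $21+48+5=74$.

All of our error rates assume ideal Clifford operations. We have not evaluated the floor set by memory errors.

## VI. Discussion

We have improved the three circuits of Ref. [6] and lowered three of the five upper bounds singled out in Ref. [13]. Proposition 6 shows how little can be gained by rescheduling within a fixed format. The larger gains came from treating four $T$ states as a unit, whose Clifford corrections can be postponed and whose first-order errors can be placed where a check will see them.

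We do not claim that 40, 36 and 27 are optimal. The known lower bounds are 11, 11 and 9 [13], and we have not improved the distance-three counts of 15 for $|T\rangle$ and 36 for $|CCZ\rangle$. Lemma 2 describes both gadgets by binary labels, so they could be added to existing searches over codes [11–13]. It would also be useful to find a parallel form of the 40-input circuit along the lines of Sec. II, and to compare factories under circuit-level noise.

## Appendix A: Variants of the CCZ Factory

Applying Eq. (1) to the bits $u,h,c'$ rewrites Eq. (2), for all $m$ and $m'$, as

$$(-1)^{(a+ms)(b+mt)(h+\delta)}\;i^{[c'+u+mh]}\;i^{(m+m'-1)c'}.$$

It is therefore enough to apply $S^{\pm1}$ to $c'+\ell$, where $\ell=ta+sb+mh$, and also to $c'$ when $m=m'$. The fault analysis of Proposition 1 is unchanged in each variant.

*Thirteen patches, four rounds, one wait.* Add patch 13 in $|+\rangle$. Never rename the blocks, and always apply 13→9 and 11→10 in round 3. In round 4, replace 1→10 by 1→13. Measure patch 10 in the $Z$ basis if $m=m'$ and in the $X$ basis otherwise. The $X$ measurement reduces the factor $i^{[r_{10}+r_{11}]}$ to a known Pauli gate. No CNOT before round 4 now depends on a measurement.

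*Ten patches, five rounds.* Omit patches 11 and 12, and keep $m\le m'$.

- If $m\neq m'$, add $ta$ to patch 5 and $sb$ to patch 9 in round 4. Apply 5→9 in round 5.
- If $m=m'$, apply 10→9 in round 3 and 5→10 in round 4. Add $\ell$ to patch 9 during rounds 4 and 5. When $\ell$ has three terms, use 2→3 and 1→9 followed by 3→9. The extra CNOT changes the CCZ state only by a Pauli gate.

In both cases, finish by measuring patches 9 and 10 in the $Z$ basis and patch 5 in the $X$ basis.

*Eight patches with transversal $S$.* Remove the factor $i^{mc}$ directly after round 2, and the factor $i^{(m'-1)c'}$ after round 3. Then add $ta+sb$ to patch 5, apply $S$ to it and measure it. This takes at most five CNOT rounds, against six for the circuit of Ref. [6] in the setting of Ref. [7].

## Appendix B: Exact Error Rate of the 40-input Circuit

Put $\eta=1-2p$, and let $W(x,y,z,w)$ count the labels in Eq. (4) that equal 1. By Fourier inversion, the acceptance probability is the mean of $\eta^W$ over $x,y,w$ at $z=0$. The probability of accepting a correct output is the mean over $z$ as well.

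Since $\mathrm{Tr}(\mu^2z/\tau)=\mathrm{Tr}(\mu\sqrt{z/\tau})$, group $\tau$ contributes 4 to $W$ unless $z=\tau y^2$, when it contributes $8\,\mathrm{Tr}(\tau x)$. The first group contributes 4 unless $y=0$, when it contributes $8w$. Summing $\eta^W$ over $x,y,w$ gives $A_0$ at $z=0$ and $A_1$ at each $z\ne0$, where

$$A_0=(1+\eta^8)(1+6\eta^{16}+\eta^{32})+112\eta^{20},\qquad A_1=40\eta^{16}+48\eta^{20}+40\eta^{24}.$$

The acceptance probability is $A_0/128$, and the output error is $7(A_0-A_1)/(8A_0)$. Setting $\eta=e^{-\theta}$,

$$A_0-A_1=\eta^{20}\,(2\cosh20\theta+2\cosh12\theta-68\cosh4\theta+64)=14336\,\theta^4+O(\theta^5).$$

Since $\theta=2p+O(p^2)$, the leading error is $1568p^4$, in agreement with Theorem 4.
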